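\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Bounded orbits and the size of the entropy]{Real Dynamics of a Family of Plane Birational Maps: Bounded Orbits and the Size of the Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{intro}

The subject of this paper is the action on $\R^2$ of the birational maps
\begin{equation}
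\label{family}
f=f_a:(x,y)\mapsto\left(y\,\frac{x+a}{x-1},\ x+a-1\right),\qquad a\in\R,
\end{equation}
which come from the work of Abarenkova, Angl\`es d'Auriac, Boukraa, Hassani and Maillard (see \cite{AABHM}). Write $K\subset\R^2$ for the set of points with bounded full orbit, $p_{fix}=(\frac{1-a}2,\frac{a-1}2)$ for the fixed point, and $h(f)$ for the topological entropy of the real map.

Bedford and Diller \cite{BD} proved that for $a>1$ the set $K$ is a compact subset of $[-a,1]\times[-1,a]$, a square of side $a+1$. By a separate argument they showed that $K=\{p_{fix}\}$ when $a=3$. Both facts follow from a single optimal bound.

\begin{thm}
\label{main1}
If $a>1$, then $K$ is compact, and the smallest rectangle with horizontal and vertical sides that contains $K$ is the square with center $p_{fix}$ and side $|a-3|$.
\end{thm}

The entropy takes its largest possible value $\log\frac{1+\sqrt5}2$ when $a<0$, $a\ne-1$ \cite{BD05}, and $h(f_3)=0$ by \cite{BD}. For other parameters it was studied numerically in \cite{AABHM}. Our main result determines it, up to a constant factor, on the entire range considered in \cite{BD}.

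\begin{thm}
\label{main2}
There is a constant $C$ such that for every $a>1$, $a\neq 3$,
$$
C^{-1}s^2\log\frac2{|s|}\ \le\ h(f_a)\ \le\ C\,s^2\log\frac2{|s|},
\qquad\text{where } s=\frac{3-a}{1+a}.
$$
\end{thm}

So the entropy vanishes at $a=3$ precisely to the order $(a-3)^2\log\frac1{|a-3|}$. It stays away from zero as $a\to\infty$, and also as $a$ decreases to $1$, although $h(f_1)=0$. We do not determine the best constants.

The maps with $a=-1,0,\frac13,\frac12,1$ are integrable and have entropy zero \cite[\S9]{DF}. According to a conjecture of Abarenkova et al., recorded in \cite[\S1]{BD}, the only further zero of the entropy is $a=3$. That $a=3$ is a zero is the part proved in \cite{BD}. Combining Theorem \ref{main2} with a different construction for $0<a<1$, we obtain the rest.

\begin{thm}
\label{main3}
For $a\in\R$, we have $h(f_a)=0$ if and only if $a\in\{-1,0,\frac13,\frac12,1,3\}$.
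\end{thm}

Theorem \ref{main1} comes from a maximum principle for a scalar recurrence. For fixed $a>1$ we get positive entropy from the separatrices of a saddle three cycle. They meet by reversibility, they cannot coincide by a variant of Ushiki's theorem \cite{U}, and a topological crossing gives entropy as in Burns and Weiss \cite{BW}. Compare Oliveira's treatment of the standard map \cite{O}.

Near $a=3$ these separatrices are exponentially close to each other. Moutsinas \cite{M} has an asymptotic formula for the splitting at a resonance of this type, but such a formula gives a lower bound only when its leading constant is known to be non-zero. We borrow from that theory Lazutkin's idea of comparing with the limit map in the complex domain (see \cite{G}). In place of an asymptotic formula, we use the fact that $f_3$ has no invariant analytic curve through $p_{fix}$. The upper bound combines Neishtadt's averaging theorem with a holomorphic form of Yomdin's reparametrization method \cite{Y}.

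\section{Background}
\label{background}

From here on $a>0$. We put
$$
c=\frac{a-1}{a+1},\qquad s=1-2c,\qquad
(u,v)=\left(\frac{2y}{a+1}-c,\ \frac{2x}{a+1}+c\right).
$$
Then $a>1$ means $0<c<1$, or equivalently $|s|<1$, and $0<a<1$ means $-1<c<0$. In these coordinates $p_{fix}$ is the origin, the square in Theorem \ref{main1} is $S=[-|s|,|s|]^2$, and
$$
f(u,v)=\left(v,\ c+(u+c)\frac{v+1}{v-1}\right).
$$
An orbit in $\R^2$ is thus a sequence of points $(u_{n-1},u_n)$ satisfying the equivalent equations
\begin{gather}
\label{rec1}
(u_{n+1}-c)(u_n-1)=(u_{n-1}+c)(u_n+1),\\
\label{rec2}
(1-u_n)u_{n+1}+(1+u_n)u_{n-1}+2cu_n=0.
\end{gather}
If $(u_n)$ is a solution, so is $(-u_{-n})$. In other words, $\sigma(u,v)=(-v,-u)$ conjugates $f$ to $f^{-1}$. We write $F=f^3$.

The following facts are discussed in \cite[\S2]{BD} and are easy to check. We regard $f$ as a birational map of $\cp^1\times\cp^1$, whose real points form a torus $\overline{\R^2}$. It is a local diffeomorphism off the lines $\{v=-1\}$ and $\{v=1\}$. It contracts these to $(-1,c)$ and $(1,\infty)$, which are the indeterminacy points of $f^{-1}$. The indeterminacy points of $f$ are $(-c,1)$ and $(\infty,-1)$. The function $w=u-v+1+c$ satisfies
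\begin{equation}
\label{w}
w\circ f=w\,\frac{1+v}{1-v},
\end{equation}
and $f$ preserves $\eta=du\wedge dv/w$. The polar set $\supp(\eta)$ consists of three lines. On $L=\{w=0\}$ the map $f$ adds $1+c$ to each coordinate, and on the other two it acts by $(\infty,t)\mapsto(t,\infty)\mapsto(\infty,t+2c)$.

As usual, $h(f)$ is defined by counting separated segments of those orbits in $\overline{\R^2}$ that avoid all points of indeterminacy. Equivalently, it is the entropy of the shift on the closure $\mathcal O\subset(\overline{\R^2})^{\Z}$ of the set of these orbits. Entropy is at most the logarithm of the dynamical degree \cite{DS}, so $h(f)\le\log\frac{1+\sqrt5}2$.

All our lower bounds will come from a version of the chaos lemma of Kennedy, Ko\c{c}ak and Yorke \cite{KKY}.

\begin{lem}
\label{chaos}
Let $\mathcal P$ be a non-empty family of paths, let $E_1,\dots,E_m\subset\overline{\R^2}$ be disjoint compact sets, and let $n_1,\dots,n_m\ge1$. Suppose that for each $i$, every path in $\mathcal P$ has a subpath in $E_i$ along which the rational map $f^{n_i}$ is holomorphic, and whose image under $f^{n_i}$ belongs to $\mathcal P$. Then $h(f)\ge(\log m)/\max n_i$.
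\end{lem}

\begin{proof}
For each word $i_1\dots i_k$, nested subpaths give a point that visits $E_{i_1},E_{i_2},E_{i_3},\dots$ at times $0,n_{i_1},n_{i_1}+n_{i_2},\dots$. The points belonging to two different words lie in different sets $E_i$ at some common time less than $k\max n_i$. The iterates involved are continuous at these points. So the points remain separated when we move them slightly onto orbits that avoid indeterminacy.
\end{proof}

\section{Points with bounded orbits}
\label{bounded}

Until Section \ref{small} we assume $a>1$. Combining \eqref{rec2} for $n=1$ and $n=2$ gives
\begin{equation}
\label{three}
(1+u_1)(1-u_2)(u_3-u_0)=N(u_1,u_2),
\end{equation}
where
\begin{equation}
\label{N}
N(u,v)=v(1+u)(s-u)-u(1-v)(s+v)-(u+v)^2.
\end{equation}

\begin{lem}
\label{back}
If a solution of \eqref{rec2} has $u_1,u_2\in(-1,0]$ and $u_3>|s|$, then $u_0>u_3$.
\end{lem}

\begin{proof}
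Write $u_1=-p$, $u_2=-q$. By \eqref{rec2}, $p+q=u_3+q(u_3+s+p)>|s|$. Each of $(1-p)(s+p)$ and $(1+q)(q-s)$ is at least $-|s|$. Therefore
\begin{align*}
-N(u_1,u_2)&=(p+q)^2+q(1-p)(s+p)+p(1+q)(q-s)\\
&\ge(p+q)(p+q-|s|)>0,
\end{align*}
and \eqref{three} finishes the proof.
\end{proof}

\begin{thm}
\label{maxprin}
If $(u_n)$ is a real solution of \eqref{rec2} and $|u_0|>|s|$, then $|u_j|>|u_0|$ for some $j$ with $|j|\le3$.
\end{thm}

\begin{proof}
By symmetry we may take $u_0=M>|s|$. Suppose that $|u_j|\le M$ for $|j|\le3$. Since $|u_2-c|\le M+c$, equation \eqref{rec1} with $n=1$ gives $|u_1+1|\le|u_1-1|$. Hence $-M\le u_1\le0$.

If $u_{-1}\ge0$, then \eqref{rec2} with $n=0$ gives $(1-M)|u_1|\ge2cM$. Thus $1-M\ge2c$, which says $M\le s$, a contradiction.

So $u_{-1}=-q$ with $0<q\le M$. Put $u_{-2}=-p$. Equation \eqref{rec2} with $n=-1$ reads
$$
p(1-q)=M-q+q(M+s),
$$
and the right side is positive. If $q>1$, the left side is at most $M(q-1)$, which leads to the false inequality $2M\le2cq$. Hence $q<1$ and $p>0$. Now \eqref{rec1} gives
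$$
(M-c)(1+q)=(p-c)(1-q)\le(M-c)(1-q),
$$
so $p\le M\le c<1$. Lemma \ref{back} applies and yields $u_{-3}>M$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $(u_n)$ be a bounded solution and $M=\sup|u_n|$. A suitable limit of its shifts is a solution bounded by $M$ with $|u_0|=M$. By Theorem \ref{maxprin}, $M\le|s|$. Thus $K$ is the set of points whose orbits stay in $S$. This set is compact, because $f^{\pm1}$ are continuous on $S$. Finally, the periodic sequence $0,s,-s,0,s,-s,\dots$ solves \eqref{rec2}. So $K$ contains the cycle
\begin{equation}
\label{cycle}
(-s,0)\mapsto(0,s)\mapsto(s,-s)\mapsto(-s,0),
\end{equation}
which meets all four sides of $S$.
\end{proof}

\begin{cor}
\label{onK}
$h(f)$ equals the entropy of $f|_K$.
\end{cor}

\begin{proof}
By the variational principle and Poincar\'e recurrence, it is enough to show that a sequence in $\mathcal O$ which is recurrent in both directions lies in $K$ or is constantly $(\infty,\infty)$.

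Suppose the sequence contains a point $(\infty,t)$ with $t\in\R$. The forward orbit of this point (if $t>-1$) or its backward orbit (if $t<1$) is well defined and tends to $(\infty,\infty)$. This excludes recurrence.

There remain the real solutions of \eqref{rec2}. Suppose that $M=\max_{0\le j\le2}|u_j|>|s|$. Repeated use of Theorem \ref{maxprin} gives indices $n_k$ with $|n_{k+1}-n_k|\le3$ and $M<|u_{n_1}|<|u_{n_2}|<\cdots$. They tend to $+\infty$ or to $-\infty$. Far out in that direction, any three consecutive indices include some $n_k$. This too excludes recurrence.
\end{proof}

\section{The saddle three cycle}
\label{saddle}

Let $s\ne0$. Linearizing \eqref{rec2} at the periodic solution with $(u_0,u_1,u_2)=(0,s,-s)$, we get
\begin{gather*}
\xi_1+(1-3s)\xi_0+\xi_{-1}=0,\qquad (1-s)\xi_2+\xi_1+(1+s)\xi_0=0,\\
(1+s)\xi_3+\xi_2+(1-s)\xi_1=0.
\end{gather*}
It follows that \eqref{cycle} is a saddle cycle, with multipliers $\lambda>1$ and $\lambda^{-1}$ given by
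$$
\lambda+\lambda^{-1}=2+\frac{3s^2(3-s)}{1-s^2}>(1-s)+(1-s)^{-1}.
$$
In particular $\lambda>(1-s)^{\pm1}$. The solution with $\xi_{n+3}=\lambda\xi_n$ and $\xi_0=-1$ therefore satisfies
\begin{equation}
\label{eigen}
\begin{gathered}
s\xi_1=\frac{1+s}{2-s}\bigl(1-(1-s)\lambda\bigr)<0,\qquad
s\xi_2=\frac{1+s}{2-s}\bigl(\lambda-(1-s)\bigr)>0,\\
\xi_1+\xi_2=\frac{(1+s)(1+\lambda)}{2-s}>0.
\end{gathered}
\end{equation}

\begin{lem}
\label{mirror}
The unstable manifold of the cycle passes from one side to the other of $\{v=0\}$ or of $\{u+v=0\}$, at a point whose backward orbit lies in $S$.
\end{lem}

\begin{proof}
Parametrize the unstable manifold by solutions $u_n(t)=u_n(0)+\xi_nt+O(t^2)$ with $u_{n+3}(t)=u_n(\lambda t)$. Let $m\in\{1,2\}$ be the index with $u_m(0)=|s|$. By \eqref{eigen}, for each $n$ the following inequalities hold strictly when $t>0$ is small:
\begin{equation}
\label{signs}
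u_n\ge0\ \text{ and }\ u_n+u_{n+1}\ge0\ \text{ if } n\equiv m \ (\mathrm{mod}\ 3),\qquad u_n\le0\ \text{ otherwise}.
\end{equation}
Call $n$ \emph{good} if on $(0,t_0)$ we have $|u_n|\le|s|$ and neither $u_n$ nor $u_{n-1}+u_n$ changes sign. Using \eqref{eigen}, fix $t_0>0$ so small that all $n\le2$ are good.

Suppose that all indices below $n$ are good, so that $u_n$ is analytic on $(0,t_0)$. If $u_n$ or $u_{n-1}+u_n$ changes sign, the lemma follows. Otherwise \eqref{signs} persists through the index $n$, and we claim that $n$ is good. If $n\equiv m$, then $0\le u_n\le|s|$ by Lemma \ref{back}. If $n\equiv m+1$, then $0\ge u_n\ge-u_{n-1}$. If $n\equiv m+2$, then \eqref{rec2} gives $(1-u_{n-1})u_n\ge-(1+u_{n-1})u_{n-2}$, so $0\ge u_n\ge-u_{n-2}$. This proves the claim.

It remains to see that not every $n$ is good. If every $n$ were good, fix $t$ with $u_0(t)<0$. Then $u_{3k+1}/s$ and $-u_{3k+2}/s$ lie in $[0,1]$ for all $k$. When $u/s$ and $-v/s$ lie in $[0,1]$, all three terms in \eqref{N} are non-positive, and $N$ vanishes only at $(0,0)$ and $(s,-s)$. By \eqref{three}, $u_{3k}$ decreases to a negative limit, and $(u_{3k+1},u_{3k+2})$ accumulates only at these two points. But then \eqref{rec2} forces $u_{3k}\to0$.
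\end{proof}

The next result plays the role of Ushiki's theorem \cite{U}.

\begin{prop}
\label{ushiki}
If $a\ne3$, the stable and unstable manifolds of the cycle have no arc in common. If $a=3$, then $F$ restricts to the identity on any $F$-invariant germ of a smooth complex curve at $p_{fix}$.
\end{prop}

\begin{proof}
Let $\gamma$ be a smooth $F$-invariant germ at a point of \eqref{cycle}. We show first that $\gamma$ is not contained in an algebraic curve. If it were, the Zariski closure $V$ of $\gamma\cup f\gamma\cup f^2\gamma$ would be an invariant curve meeting $\supp(\eta)$ in a finite set. Since $f$ sends $\{v=t\}$ into $\{u=t\}$, the curve $V$ is not a union of lines $\{v=t\}$. So it meets $\{v=1\}$. Hence it contains either $(-c,1)$ or the image $(1,\infty)$ of the rest of this line. As $0<c<1$, the backward orbit of the first point and the forward orbit of the second are well defined, infinite subsets of $\supp(\eta)$. This is a contradiction.

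The irreducible germs of analytic curves in $\cp^1\times\cp^1$ form a Hausdorff complex manifold of dimension one, with local normalizations as charts. Let $\Gamma$ be the connected component containing $\gamma$. No germ in $\Gamma$ lies in an algebraic curve. Hence $F^{\pm1}$ act on these germs by strict transform, and $F$ induces an automorphism of $\Gamma$ fixing $\gamma$. By Chow's theorem $\Gamma$ is not compact, so its universal cover is the disk or the plane. With the origin placed over $\gamma$, the lift of $F$ that fixes the origin is linear.

If $a=3$, then $DF(p_{fix})=\id$, and the lift is the identity. If $a\ne3$, take for $\gamma$ a local unstable manifold. The lift is then $z\mapsto\lambda z$, so every backward orbit in $\Gamma$ converges to $\gamma$. A common arc would put a second fixed point in $\Gamma$, namely the germ of a local stable manifold.
\end{proof}

We will need the criterion of \cite{BW} in a quantitative form. Let $P$ be a point of the cycle. After straightening its local invariant manifolds and rescaling, we have coordinates $(\xi,\zeta)$ centered at $P$, defined near $Q\cup F(Q)$ where $Q=[-1,1]^2$, and a number $\nu>0$ such that
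\begin{equation}
\label{box}
F(\xi,\zeta)=(A_1\xi,A_2\zeta),\qquad A_1\ge e^{\nu},\quad 0<A_2\le e^{-\nu}
\end{equation}
for certain functions $A_1,A_2$ on $Q$.

\begin{lem}
\label{horseshoe}
Let $J=[\xi',\xi'']\subset(0,1)$, $0<\delta<1$ and $k\ge1$. Suppose that $f^k$ is holomorphic on $J\times[-\delta,\delta]$ and maps it into $Q$, sending one vertical side into $\{\xi>\delta\}$ and the other into $\{\xi<0\}$. Let $n_0$ and $l$ be integers with $\nu n_0\ge\log(1/\delta)$ and $\nu l>\log(\xi''/\xi')$. Then for all $m\ge2$,
$$
h(f)\ge\frac{\log m}{3(n_0+ml)+k}.
$$
\end{lem}

\begin{proof}
Let $\mathcal P$ consist of the paths in $Q\cap\{\xi\ge0\}$ joining $\{\xi=0\}$ to $\{\xi=\delta\}$. Let $E_n$ be the set of $z$ such that $z,Fz,\dots,F^nz\in Q$ and $\xi(F^nz)\in J$. Apply $F$ repeatedly to a path in $\mathcal P$, each time cutting it off where it first reaches $\{\xi=1\}$. After $n\ge n_0$ steps it joins $\{\xi=0\}$ to $\{\xi=1\}$ inside $\{|\zeta|\le\delta\}$. So the original path has a subpath in $E_n$ which $f^{3n+k}$ sends to a member of $\mathcal P$. The sets $E_{n_0+il}$, $1\le i\le m$, are disjoint by the choice of $l$. Now use Lemma \ref{chaos}.
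\end{proof}

\begin{cor}
\label{positive}
$h(f_a)$ has a positive lower bound on each compact subset of $(1,3)\cup(3,\infty)$.
\end{cor}

\begin{proof}
Let $\gamma$ be a short unstable arc through the point given by Lemma \ref{mirror}. It is smooth and analytic. The line that it crosses is fixed pointwise by an involution $\iota$, equal to $\sigma\circ f$ or $\sigma$, which exchanges the sides of the line, preserves the cycle and conjugates $f$ to $f^{-1}$. Thus $\iota\gamma$ is a stable arc whose forward orbit avoids the critical lines.

Take local analytic coordinates in which $\iota(p,q)=(-p,q)$. If $\gamma$ is a graph $q=\varphi(p)$, the gap between $\gamma$ and $\iota\gamma$ is the odd function $\varphi(p)-\varphi(-p)$. It is not identically zero by Proposition \ref{ushiki}. Otherwise $\gamma$ is a graph $p=\varphi(q)$ where $\varphi$ changes sign, and the gap is $2\varphi$. In both cases $\gamma$ passes from one side of $\iota\gamma$ to the other.

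Iterating a small piece of $\gamma$ backward and forward into $Q$, and replacing $\xi$ by $-\xi$ if necessary, we obtain $J$, $k$ and $\delta$ as in Lemma \ref{horseshoe}, with the image of the rectangle in the interior of $Q$. The coordinates \eqref{box} can be chosen to depend smoothly on $a$, so the same data serve for all nearby parameters.
\end{proof}

\section{Behavior near the fixed point}
\label{splitting}

In this section and the next, $s$ is small, and constants are independent of $s$. The coordinates of \eqref{family} will not be needed again, so we reuse their names and set
$$
x=-\tfrac32(u+v),\qquad y=v-u-s,\qquad \epsilon=\tfrac32|s|.
$$
Then $\sigma(x,y)=(-x,y)$, and $(\pm\epsilon,0)$ are points of the cycle. We take $P=(-\epsilon,0)$. By \eqref{rec2} and \eqref{three}, the displacement of $(u,v)$ under $F$ is $\bigl(N(v,-u-v),N(-u-v,u)\bigr)$, up to terms of order three in $(u,v,s)$. In the new coordinates this gives
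\begin{equation}
\label{expansion}
F^{\pm1}(x,y)=(x,y)\pm\bigl(\epsilon^2-x^2+3sy+\tfrac34y^2,\ 2xy\bigr)+O\bigl((|x|+|y|+\epsilon)^3\bigr)
\end{equation}
for small complex $x,y$.

Our first task is to write the unstable manifold of $P$ as a graph over a complex domain that does not shrink with $\epsilon$. For $x\in\C$ we use the elliptic coordinates
$$
\rho=\tfrac12\bigl(|x+\epsilon|+|x-\epsilon|\bigr),\qquad \chi=\frac{\re x}{\rho}\in[-1,1].
$$
They satisfy $\max(|x|,\epsilon)\le\rho\le|x|+\epsilon$ and
\begin{equation}
\label{elliptic}
|x\pm\epsilon|=\rho\pm\epsilon\chi,\qquad(\im x)^2=(\rho^2-\epsilon^2)(1-\chi^2).
\end{equation}
Put $W=\rho e^{2\chi}$ and
$$
\Omega_\epsilon=\{\chi<\tfrac12,\ W<r\},\qquad\Omega'_\epsilon=\{\chi<\tfrac13,\ W<\tfrac r2\},
$$
omitting $x=0$ when $\epsilon=0$. For $0<\epsilon\ll r$ these are connected neighborhoods of $[-\epsilon,\epsilon/4]$.

\begin{lem}
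\label{graph}
There are $B,r>0$ with the following property. For all small $s\ne0$, the local unstable manifold of $P$ continues to the graph $y=g(x)$ of a holomorphic function on $\Omega_\epsilon$, real on the real axis, with $|g|\le BW^2$. The graph is mapped into itself by $F^{-1}$, and the part over $\Omega'_\epsilon$ is mapped into the graph by $F$.
\end{lem}

\begin{proof}
We choose $B$ large, then $r$ small, and then $\epsilon\ll r$. In particular $BW^2\le\rho$ on $\Omega_\epsilon$. Error terms that may depend on $B$ are written $O_B$. Let $x\in\Omega_\epsilon$, $|y|\le BW^2$, and $(x',y')=F^{-1}(x,y)$. By \eqref{expansion},
$$
x'\pm\epsilon=(x\pm\epsilon)(1+x\mp\epsilon)+O_B(\rho^3),\qquad y'=(1-2x)y+O(\rho^3).
$$
With \eqref{elliptic}, the first formula gives
\begin{gather*}
\rho'=\rho+\chi(\rho^2-\epsilon^2)+O_B(\rho^3),\qquad
\chi'=\chi-\rho(1-\chi^2)+O_B(\rho^2),\\
\log(W'/W)=\chi(\rho-\epsilon^2/\rho)-2\rho(1-\chi^2)+O_B(\rho^2).
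\end{gather*}
Hence $\chi'<\frac12$. If $\rho\ge2\epsilon$, the main term in the last line is at most $-\frac38\rho$, so $W'<W$. If $\rho<2\epsilon$, then $W'=O(\epsilon)<r$. Thus $x'\in\Omega_\epsilon$, and this remains true for $\epsilon=0$.

When $|y|=BW^2$, we also have
$$
\log\frac{|y'|}{BW'^2}=-2\rho\chi-2\chi\Bigl(\rho-\frac{\epsilon^2}\rho\Bigr)+4\rho(1-\chi^2)+O\Bigl(\frac\rho B\Bigr)+O_B(\rho^2).
$$
The main term is at least $\rho$ for $-1\le\chi\le\frac12$. So $|y'|>BW'^2$ on this circle, and $y'$ winds once around zero as $y$ traverses it.

Suppose that $g_k$ is holomorphic on $\Omega_\epsilon$ with $|g_k|\le BW^2$. By Rouch\'e's theorem, for each $x\in\Omega_\epsilon$ the equation $y'=g_k(x')$ has exactly one root $y=g_{k+1}(x)$ with $|y|<BW^2$. The root is simple, so $g_{k+1}$ is holomorphic. Start with $g_0=0$. By \eqref{expansion} the $x$-axis is transverse to the stable direction at $P$. So near $-\epsilon$ the graphs of the $g_k$ converge to the local unstable manifold. By Vitali's theorem the $g_k$ converge on all of $\Omega_\epsilon$, and the graph of the limit $g$ is mapped into itself by $F^{-1}$.

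Over $\Omega'_\epsilon$ the first coordinate of $F(x,g(x))$ lies in $\Omega_\epsilon$, since $F$ changes $\chi$ and $\log W$ by $O(\rho)$. The last assertion therefore follows by analytic continuation from $-\epsilon$.
\end{proof}

By symmetry, $y=g(-x)$ is a piece of the stable manifold of $(\epsilon,0)$. The two are separated by the odd function
$$
\Theta(x)=g(x)-g(-x),\qquad x\in\Omega_\epsilon\cap(-\Omega_\epsilon).
$$
We may assume $|\Theta|\le1$.

\begin{thm}
\label{split}
There is $C$ such that $\max_{[-\epsilon/4,\epsilon/4]}|\Theta|\ge e^{-C/\epsilon}$ for all small $s\neq0$.
\end{thm}

\begin{proof}
Suppose instead that $\epsilon\log\max_{[-\epsilon/4,\epsilon/4]}|\Theta|\to-\infty$ along a sequence $s\to0$. Passing to a subsequence, we may assume that $g$ converges locally uniformly on $\Omega_0$ to a function $g_*=O(|x|^2)$. Its graph is mapped into itself by $f_3^{-3}$. We will show that $\Theta_*(x)=g_*(x)-g_*(-x)$ vanishes on an open set.

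This gives a contradiction as follows. The set $\Omega_0\cap(-\Omega_0)$ has two components, exchanged by $x\mapsto-x$, so $\Theta_*\equiv0$. Then $g_*(x)$ and $g_*(-x)$ together define a bounded holomorphic function on a punctured neighborhood of $0$. Its graph is a smooth $f_3^3$-invariant germ at $p_{fix}$, on which the map is $x\mapsto x-x^2+O(x^3)$. Proposition \ref{ushiki} forbids this.

Fix a large number $R$. We use the variable $z=i/x$ on the sector
$$
\Sigma=\{|\arg z|\le\tfrac14,\ R\le|z|\le1/(R\epsilon)\}.
$$
For the corresponding $x$, the disks of radius $|x|/20$ about $\pm x$ lie in $\Omega'_\epsilon$. So $g'=O(|x|)$ near $\pm x$. Let $x_\pm$ be the first coordinate of $F^{\pm1}(x,g(x))$, and $z_\pm=i/x_\pm$. We claim that
\begin{equation}
\label{step}
z_\pm=z\pm i+O\bigl(|z|^{-1}+\epsilon^2|z|^2\bigr),\qquad
\Theta(x_\pm)=\bigl(1+O(|z|^{-1})\bigr)\Theta(x),
\end{equation}
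with constants independent of $R$. The first formula follows from \eqref{expansion}. For the second, let $E(x,y)=y-g(-x)$. By Lemma \ref{graph}, $E\circ F^{\pm1}$ vanishes at $(x,g(-x))$ and equals $\Theta(x_\pm)$ at $(x,g(x))$. Between these points its derivative in $y$ is $1+O(|x|)$. This proves \eqref{step}.

Now let $A\ge1$, and consider the subharmonic function
$$
U=\log|\Theta|+AV,\qquad V(z)=\re\bigl(z-\sqrt z+\epsilon z^2\bigr)-5R.
$$
We claim that $U\le0$ on $\Sigma$ once $s$ is far enough along our sequence. We examine the three parts of the boundary.

Where $|z|\le2R$ we have $V<0$, so $U\le0$.

Where $|z|\ge1/(2R\epsilon)$ we have $V\le1/\epsilon$. In the variable $x/\epsilon$, this part of $\Sigma$ is a fixed compact subset of the fixed domain $\{|\chi|<\frac12,\ \rho<4R\epsilon\}$, which contains the segment $[-\frac14,\frac14]$. By the two constants theorem, $\epsilon\log|\Theta|\to-\infty$ uniformly on it. So eventually $U\le0$ there.

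Finally, let $\arg z=\pm\frac14$ and $2R\le|z|\le1/(2R\epsilon)$. Then $z_\mp\in\Sigma$, and \eqref{step} gives
$$
V(z_\mp)-V(z)=\tfrac12|z|^{-1/2}\sin\tfrac18+2\epsilon|z|\sin\tfrac14+O\bigl(|z|^{-1}+\epsilon^2|z|^2\bigr).
$$
If $R$ is large, independently of $A$, this gain exceeds the possible loss $O(|z|^{-1})$ in $\log|\Theta|$. Hence $U(z_\mp)>U(z)$ unless $\Theta(x)=0$, and $U$ cannot take a positive maximum over $\Sigma$ at $z$.

The claim now follows from the maximum principle. In the limit,
$$
\log|\Theta_*|\le-A\bigl(\re(z-\sqrt z)-5R\bigr)\qquad\text{for }|\arg z|\le\tfrac14,\ |z|\ge R.
$$
Since $A$ is arbitrary, $\Theta_*$ vanishes for all large $z$ in the sector.
\end{proof}

\begin{cor}
\label{lower}
$h(f)\ge C^{-1}s^2\log(1/|s|)$ for all small $s\neq0$.
\end{cor}

\begin{proof}
Fix the sign of $s$ and divide the coordinates by $\epsilon$. Then $f$ converges to an affine map of order three as $s\to0$. On bounded subsets of $\C^2$,
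\begin{equation}
\label{field}
F=\id+\epsilon X_0+O(\epsilon^2),\qquad X_0=\bigl(1-x^2\pm2y+\tfrac34y^2,\ 2xy\bigr).
\end{equation}
The field $X_0$ has saddles at $(\pm1,0)$, with eigenvalues $2$ and $-2$, joined by an orbit in the $x$-axis. Near this segment $G=F^{\lfloor1/\epsilon\rfloor}$ converges with all derivatives to the time one map of $X_0$.

The local invariant manifolds of $F$ at $P$ are those of $G$, so they converge smoothly to those of $X_0$. We may therefore choose straightening coordinates $(\xi,\zeta)$ that converge smoothly as well. In them $(F-\id)/\epsilon$ converges in $C^1$ to $X_0$, and the axes are invariant. Hence \eqref{box} holds with $\nu=\epsilon$ on a box $Q$ of fixed size.

By Theorem \ref{split} and the oddness of $\Theta$, the unstable graph contains an arc $\gamma$ over a subinterval of $[-\frac14,\frac14]$ whose ends lie on opposite sides of the stable graph, at vertical distance at least $e^{-C/\epsilon}$ from it. Over $[-\frac14,\frac14]$ both graphs tend to the $x$-axis in $C^1$.

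For a fixed large $j$, the arc $G^{-j}\gamma$ is $J\times\{0\}$, where $J$ stays in a compact subset of $(0,1)$ once $\xi$ is suitably oriented. Also $f^iG^j$ maps a fixed neighborhood of $[-\frac14,\frac14]\times\{0\}$ into $Q$, where $i\in\{1,2\}$ is such that $f^i(1,0)=P$. It sends the stable graph into $\{\xi=0\}$. These maps and their inverses have bounded derivatives.

So Lemma \ref{horseshoe} applies to $f^k=f^iG^{2j}$ with $\log(1/\delta)=O(1/\epsilon)$. We can take $n_0=O(\epsilon^{-2})$ and $k,l=O(\epsilon^{-1})$. The choice $m=\lceil1/\epsilon\rceil$ gives the corollary.
\end{proof}

\section{An upper bound near $a=3$}
\label{uppersec}

\begin{thm}
\label{upper}
$h(f)\le Cs^2\log(1/|s|)$ for all small $s\ne0$.
\end{thm}

The proof takes up this section. We work in the coordinates $z=s^{-1}\bigl(\log\frac w{1+c},\,v\bigr)$, in which $\eta$ is a constant multiple of the standard area form. By Theorem \ref{main1}, $K$ lies in a ball $\ball_0\subset\C^2$ that is independent of $s$. Let $\ball_j$ be the concentric ball whose radius is larger by $j$.

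On $\ball_4$ the map $F=\id+sX_1+O(s^2)$ is symplectic and holomorphic in $(z,s)$. Up to a constant factor, $X_1$ is affinely conjugate to the field in \eqref{field}. It therefore has exactly four zeros, all non-degenerate. They are the limits of $p_{fix}$ and of the three cycle.

We use Neishtadt's theorem \cite{N} in its Hamiltonian form \cite{BG}. It states that for such a family there are $\kappa>0$ and holomorphic functions $H=H_s$ on $\ball_3$, with Hamiltonian fields $X=X_1+O(s)$ and flows $\Phi^\tau$, such that $|F-\Phi^s|\le e^{-\kappa/|s|}$ on $\ball_2$. We normalize $H(0)=0$. Let $M\geq 1$ bound $\|DX\|$, and put
$$
n=\Bigl\lfloor\frac{\kappa}{2Ms^2}\Bigr\rfloor,\qquad T=n|s|,\qquad\mu=e^{-4MT}.
$$
By Gronwall's inequality,
\begin{equation}
\label{shadow}
|F^j(z)-\Phi^{js}(z)|\le ne^{MT}e^{-\kappa/|s|}=o(1)\qquad(0\le j\le n),
\end{equation}
as long as one of the two orbits stays in $\ball_1$. Let $z_1,\dots,z_4$ be the zeros of $X$. Non-degeneracy gives, on $\ball_2$,
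\begin{equation}
\label{morse}
\min_i|z-z_i|\le C|X(z)|,\qquad\min_i|H(z)-H(z_i)|\le C|X(z)|^2.
\end{equation}

\begin{lem}
\label{shear}
Let $|\tau|\le T$, and suppose that the flow line from $z$ to $\Phi^\tau(z)$ stays in $\ball_1$. Then for every $e\in\C^2$,
$$
|D\Phi^\tau(z)e|\le CT\sum_{i=1}^4\left(\frac{|e|}{|z-z_i|+\mu}+\frac{|dH_z(e)|}{|H(z)-H(z_i)|+\mu}\right).
$$
\end{lem}

\begin{proof}
If $|X(z)|\le e^{-MT}$, this follows from \eqref{morse} and the bound $\|D\Phi^\tau\|\le e^{MT}$. Otherwise $|X|^2\ge\mu$ along the flow line. Since $H$ is constant there, \eqref{morse} gives
$$
C|X|^2\ge\min_i|H(z)-H(z_i)|+\mu
$$
along the whole line.

Write $D\Phi^\tau(z)e=\alpha X+e^\perp$, with $e^\perp$ orthogonal to $X$ for the Hermitian product. Conservation of $H$ gives $|e^\perp|=|dH_z(e)|/|X|$. Both $D\Phi^\tau(z)e$ and $X$ solve the variational equation, so
$$
|X|^2\dot\alpha=\langle DX\,e^\perp,X\rangle+\langle e^\perp,DX\,X\rangle .
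$$
Thus $|\dot\alpha|\le2M|dH_z(e)|/|X|^2$. Initially $|\alpha|\le|e|/|X(z)|$. As $X$ is bounded, integration gives the lemma.
\end{proof}

Let $\Delta$ be the unit disk. For a holomorphic map $\psi:\Delta\to\ball_1$, set $K_\psi=\{t\in[-\frac12,\frac12]:\psi(t)\in K\}$.

\begin{lem}
\label{reparam}
For small $s$ and every such $\psi$, the set $K_\psi$ is covered by at most $T^6$ intervals $[t_k,t_k+r_k/2]$ such that $t\mapsto F^j\psi(t_k+r_kt)$ maps $\Delta$ holomorphically into $\ball_1$ for $0\le j\le n$.
\end{lem}

\begin{proof}
Let $\varphi$ be one of the eight components of the maps $\psi-z_i$, or one of the four functions $H\circ\psi-H(z_i)$. These functions are uniformly bounded. We claim that there is a set $Z\subset\Delta$, containing $0$ and having at most $CT$ points, such that
\begin{equation}
\label{logder}
\frac{|\varphi'(t)|}{|\varphi(t)|+\mu}\le\frac{CT}{d(t)}\quad\text{for }|t|\le0.6,\qquad\text{where } d(t)=\dist(t,Z)+\mu .
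\end{equation}
If $|\varphi|\le\mu$ on $\{|t|\le0.7\}$, this follows from Cauchy's estimate. If not, Jensen's formula shows that $\varphi$ has $O(\log\frac1\mu)=O(T)$ zeros $\tau_l$ in $\{|t|\le0.9\}$. We put them in $Z$. The Poisson--Jensen formula gives $\varphi'/\varphi=\sum_l(t-\tau_l)^{-1}+O(T)$ on $\{|t|\le0.6\}$. Together with the trivial bound $C/\mu$, this proves \eqref{logder}.

By Lemma \ref{shear}, $|\partial_t\Phi^\tau\psi(t)|\le CT^2/d(t)$ for $|\tau|\le T$, as long as the flow line stays in $\ball_1$. Let $t_0\in K_\psi$, and consider the disk of radius $d(t_0)/T^3$ about $t_0$. On it $d\ge d(t_0)/2$. So its image under $\Phi^\tau\psi$ has diameter $O(1/T)$ until it leaves $\ball_1$. By \eqref{shadow}, the image of the center stays within $o(1)$ of $K$ for $\tau$ between $0$ and $ns$. Hence during this time the whole image stays within $o(1)$ of $K$. By \eqref{shadow} again, so do the images of the disk under $F^j\psi$ for $0\le j\le n$.

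Now let $t_1=\min K_\psi$ and $r_k=d(t_k)/T^3$, and let $t_{k+1}$ be the first point of $K_\psi$ with $t_{k+1}\ge t_k+r_k/2$. The resulting intervals cover $K_\psi$ and have disjoint interiors. Each contributes at least $1/(4T^3)$ to
$$
\int_{-1}^1\frac{dt}{d(t)}\le C\,\#Z\,\log\frac1\mu\le CT^2 .
$$
So there are at most $CT^5\le T^6$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Apply Lemma \ref{reparam} to $\psi$, then to each of the maps $F^n\psi(t_k+r_kt)$, and so on. After $m$ rounds $K_\psi$ is covered by at most $T^{6m}$ intervals. When any one of them is parametrized affinely by $[0,\frac12]$, Cauchy's estimate bounds the derivatives of all $F^j\psi$, $j\le mn$, by a constant. So an $(mn,\delta)$-separated subset of $\psi(K_\psi)$ for $F$ has at most $C_\delta T^{6m}$ points.

The restriction of $F$ to a real disk containing $K$ extends to a smooth diffeomorphism of the sphere. By Katok's theorem \cite[Theorem S.5.9]{KH}, the entropy of an ergodic measure on $K$, if positive, is approximated by the entropies of horseshoes lying arbitrarily near its support. These horseshoes consist of bounded orbits, so they lie in $K$. The entropy of a horseshoe is the growth rate of separated subsets of its intersection with any local unstable manifold of one of its periodic points. Such a manifold is analytic, so it can be taken of the form $\psi[-\frac12,\frac12]$. With Corollary \ref{onK} we conclude that
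$$
3h(f)\le\frac{6\log T}n\le Cs^2\log\frac1{|s|}.\qedhere
$$
\end{proof}

\section{The limits $a\to1$ and $a\to\infty$}
\label{ends}

\begin{prop}
\label{endprop}
If $a>1$ is close enough to $1$, or large enough, then $h(f_a)\ge\frac17\log2$.
\end{prop}

\begin{proof}
We follow the orbit of $(u_{-1},u_0)=(\alpha,-1+\kappa t)$ as $\kappa\to0^+$. Here $\alpha$ ranges over an interval $J$, and $t=t(\alpha,\beta)>0$ depends monotonically on a new variable $\beta$.

For $a\to\infty$, take
$$
\kappa=1-c,\qquad J=[-\tfrac12,\tfrac12],\qquad t=\frac{2(3+\beta)}{4-(1+\alpha)(1+\beta)}.
$$
Then \eqref{rec1} gives $u_1=1-\kappa\bigl(1+\frac{1+\alpha}2t\bigr)+O(\kappa^2)$, and hence
$$
(u_2,u_3)\to\Bigl(-\beta,\frac{3\beta-1}{1+\beta}\Bigr),\qquad
(u_4,u_5)\to\Bigl(1-2\beta,\frac{5\beta-3}{1+\beta}\Bigr).
$$
We use the first limit near $\beta_1=0$ and the second near $\beta_2=\frac13$, and set $(n_1,n_2)=(3,5)$.

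For $a\to1$, take
$$
\kappa=c,\qquad J=[\tfrac12,2],\qquad t=\frac{4+2\beta}{\alpha+\beta+\alpha\beta}.
$$
Then $u_1=\kappa(1-\alpha t/2)+O(\kappa^2)$ and $u_2=1+\kappa\bigl(2-(1+\alpha)t\bigr)+O(\kappa^2)$, and hence
$$
(u_2,u_3)\to(1,-\beta),\qquad
(u_6,u_7)\to\Bigl(\frac{1+\beta^2}{(1+\beta)^2},\,-\beta-\beta^2-\beta^3\Bigr).
$$
We use the first limit near $\beta_1=1$ and the second near the root $\beta_2\in(0,1)$ of $\beta+\beta^2+\beta^3=1$, and set $(n_1,n_2)=(3,7)$.

In each case the convergence is uniform for $\alpha\in J$ and $\beta$ in a small closed interval $I_i$ about $\beta_i$. The limit curve crosses $\{v=-1\}$ at $\beta=\beta_i$, with its first coordinate in the interior of $J$. Fix a small $\delta>0$, and let $\mathcal P$ consist of the paths joining the bottom and top of $J\times[-1,-1+\delta]$ within this rectangle. For small $\kappa$, each of them crosses both of the disjoint strips
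$$
E_i=\{(\alpha,-1+\kappa t(\alpha,\beta)):\alpha\in J,\ \beta\in I_i\}.
$$
The image under $f^{n_i}$ of a crossing of $E_i$ contains a member of $\mathcal P$. So Lemma \ref{chaos} applies.
\end{proof}

Theorem \ref{main2} now follows. For small $s$ it is Corollary \ref{lower} and Theorem \ref{upper}. For the remaining $s\in(-1,1)$, the entropy is bounded above by $\log\frac{1+\sqrt5}2$, and below by Corollary \ref{positive} and Proposition \ref{endprop}.

\section{The case $0<a<1$}
\label{small}

Now $-1<c<0$. Points of $L$ and points of the lines at infinity move in opposite directions, so orbits near $\supp(\eta)$ circulate around it. We will see that a path ending on a critical line is drawn out along $\supp(\eta)$ and then thrown back by a point of indeterminacy.

We begin at $(\infty,\infty)$. The three lines are the zero sets of $X=1/u$, $Y=1/v$ and $Z=XYw=Y-X+(1+c)XY$. By \eqref{rec1} and \eqref{w}, $f^2$ multiplies these functions by
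$$
1-2(Y+cX),\qquad1-2(X+cY),\qquad1-2c(X+Y),
$$
respectively, up to quadratic terms. The lines cut a neighborhood of $(\infty,\infty)$ into six sectors. On three of them we choose coordinates $(p,q)$ as follows:
\begin{itemize}
\item $(|Y|,|Z|)$ between $\{Y=0\}$ and $L$, in the quadrant $X,Y>0$;
\item $(|Y|,|X|)$ in the quadrant $X>0>Y$;
\item $(|Z|,|Y|)$ between $\{Y=0\}$ and $L$, in the quadrant $X,Y<0$.
\end{itemize}
On the other three we exchange $X$ and $Y$. Since $-1<c<0$, there are $\kappa,r>0$ such that in each sector the image $(p',q')$ of $(p,q)\in(0,2r]^2$ under $f^2$ satisfies
\begin{equation}
\label{sector}
0<p'\le p\bigl(1-\kappa(p+q)\bigr),\qquad q\bigl(1+\kappa(p+q)\bigr)\le q'\le2q.
\end{equation}
We call $\{q=0,\ 0<p<r\}$ the \emph{incoming edge} of the sector and $\{p=0,\ 0<q<r\}$ its \emph{outgoing edge}.

Let $(u_*,v_*)$ be $(-1,1)$ or $(1,-1)$, let $\tau=\pm(v-v_*)$, and put
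$$
Q=\{|u-u_*|\le\tfrac14,\ 0\le\tau\le\tfrac14\}.
$$
The side $\{\tau=0\}$ of $Q$ lies on a critical line. Parametrize each line $\ell$ of $\supp(\eta)$ affinely so that $f^2\ell(t)=\ell(t+1)$.

Let $I$ be a compact interval. We say that $Q$ \emph{sweeps} a given side of $\ell(I)$ if there are an integer $j$ and a continuous function $T$ on some set $Q\cap\{0<\tau\le\tau_0\}$ with the following properties. First, $T\to\infty$ as $\tau\to0$. Second, whenever $n\in\Z$ and $n-T(z)\in I$, the map $f^{2n+j}$ is holomorphic at $z$, and $f^{2n+j}(z)$ lies strictly on the given side of $\ell$. Third, the distance from this point to $\ell(n-T(z))$ tends to zero uniformly as $\tau\to0$.

If $Q$ sweeps a side of $\ell(I)$ and $f^k$ is a local diffeomorphism along $\ell(I)$, then $Q$ evidently sweeps the corresponding side of $f^k\ell(I)$. Sweeping also passes through sectors.

\begin{lem}
\label{pass}
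Given a sector, suppose that one of the following holds.
\begin{enumerate}
\item Some $f^j$ is holomorphic along $Q\cap\{\tau=0\}$, contracts it to a point of the incoming edge, and maps nearby points of $Q$ with $\tau>0$ into the open sector.
\item $Q$ sweeps the inner side of a segment $\ell(I)$ of the incoming edge, where $I$ has length $2$.
\end{enumerate}
Then $Q$ sweeps the inner side of every compact segment of the outgoing edge.
\end{lem}

\begin{proof}
In both cases, for $z\in Q$ with $\tau>0$ small there is an entrance time $n$ at which $z_n=f^{2n+j}(z)$ lies in the sector, with $p<r$ and with $q\to0$ as $\tau\to0$. One and the same $n$ serves for all points near $z$. By \eqref{sector}, $q(z_n)$ then increases until it exceeds $r$. The number of steps needed tends to infinity as $\tau\to0$, and after $k$ steps we have $p\le1/(\kappa k)$.

Let $t(q)$ be the affine parameter of the point $(0,q)$. It is an increasing function of $q$. Interpolate $n\mapsto t(q(z_n))$ linearly between integers, and define $T'(z)$ by requiring that the value $t(r)$ be taken at $n=T'(z)+t(r)$. This does not depend on the choice of entrance time. So $T'$ is continuous, and $T'\to\infty$ as $\tau\to0$.

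During any bounded number of steps up to the exit, $p(z_n)\to0$, and hence $t(q(z_{n+1}))-t(q(z_n))\to1$. It follows that $t(q(z_n))-(n-T'(z))\to0$ there, as required.
\end{proof}

For some parameters the two singular orbits at infinity cancel each other.

\begin{lem}
\label{confine}
Suppose that $mc=-1$ for an integer $m$. If $t>1$ and $t+2kc<-1$, then $f^{2k}$ is a local diffeomorphism at $(\infty,t)$.
\end{lem}

\begin{proof}
The progression $t+2jc$ contains both of $\pm1$ or neither. So it suffices to show that $f^{2m+1}$ is a local diffeomorphism at $(\infty,1)$. Put $(u_0,u_1)=(1/X,1+\theta)$, and work with holomorphic germs in $(X,\theta)$. By induction from \eqref{rec1}, for $1\le j\le m$ the germ $X\theta u_{2j}$ is a unit, and $u_{2j+1}\equiv1+2jc+\theta$ modulo $X\theta$. Thus $u_{2m+1}+1$ is $\theta$ times a unit. Then \eqref{rec1} shows that $1/u_{2m+2}$ is $X$ times a unit.
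\end{proof}

\begin{prop}
\label{sweep}
Let $0<a<1$, $a\ne\frac13,\frac12$. Then $Q$ can be chosen to sweep one side of a segment centered at the indeterminacy point of $f$ whose second coordinate is $u_*$.
\end{prop}

\begin{proof}
Suppose first that $1/c\notin\Z$, and take $(u_*,v_*)=(-1,1)$. The side $\{\tau=0\}$ is contracted to $(1,\infty)$. Since $1+2kc\ne\pm1$ for $k\ge1$, the map $f$ is a local diffeomorphism along the forward orbit of this point. The orbit reaches the incoming edge of the sector $X>0>Y$. For one choice of the sign in $\tau$, the first hypothesis of Lemma \ref{pass} holds. So $Q$ sweeps a segment about $(-1-2kc,\infty)$ for large $k$. The iterate $f^{2k-1}$ is a local diffeomorphism at that point and sends it to $(\infty,-1)$.

Now let $c=-1/m$, so that $a=\frac{m-1}{m+1}$ with $m\ge4$. Then $\frac{1-c}{1+c}=\frac1a$ is not an integer. Hence the forward orbit of $(-1,c)$ and the strict backward orbit of $(-c,1)$ in $L$ avoid the critical lines. Take $(u_*,v_*)=(1,-1)$. The side $\{\tau=0\}$ is contracted to $(-1,c)$, and by \eqref{w} the rest of $Q$ goes to one side of $L$. Lemma \ref{pass} applies in a sector of the quadrant $X,Y>0$. So $Q$ sweeps the positive end of a line at infinity, on the side where the large coordinate is positive.

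By Lemma \ref{confine}, sweeping passes from the positive end of either line at infinity to its negative end. Near these ends $f$ exchanges the two lines and preserves the sign of the large coordinate. So the passage reverses this sign on both lines or on neither. If it reverses the sign, we arrive in the quadrant $X,Y<0$. If not, we arrive in a quadrant $XY<0$ and leave it along the other line at infinity, with the large coordinate negative. We then arrive in the quadrant $X,Y<0$.

Both sectors of this quadrant have their outgoing edge in $L$. So $Q$ sweeps a segment about a distant preimage of $(-c,1)$, and hence a segment about $(-c,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The integrable parameters and the parameters $a<0$ are covered by the results of \cite{DF} and \cite{BD05} quoted in the introduction. The range $a>1$ is covered by Theorems \ref{main1} and \ref{main2} and Corollary \ref{onK}. So let $0<a<1$, $a\ne\frac13,\frac12$.

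Take $Q$, $T$, $j$ and $I=[-\theta,\theta]$ from Proposition \ref{sweep}, where $\ell(0)$ is the indeterminacy point and $0<\theta\le\frac1{10}$. Let $\mathcal P$ consist of the paths in $Q$ joining $\{\tau=0\}$ to $\{\tau=\frac14\}$. The sets $E_n=\{|T-n|\le\theta\}$ are compact and disjoint, and $\max_{E_n}\tau\to0$ as $n\to\infty$. For all large $n$, every path in $\mathcal P$ has a subpath in $E_n$ along which $n-T$ runs from $-\theta$ to $\theta$. Its image $\gamma$ under $f^{2n+j}$ follows $\ell(I)$ closely from end to end without touching $\ell$. In particular $f$ is holomorphic along $\gamma$, and $f\gamma\subset\{|u-u_*|\le\frac14\}$.

If $\ell(0)=(\infty,-1)$, the second coordinate of $f$ along $\gamma$ is $c+(u+c)\frac{v+1}{v-1}$. It is finite, and it takes large values of opposite signs at the two ends.

If $\ell(0)=(-c,1)$, that coordinate is $v+1+c-w\frac{1+v}{1-v}$, where $w$ is small and of constant sign. Start at the end of $\gamma$ where $1-v$ has the sign of $w$. The coordinate is positive there, and it tends to $-\infty$ as $v$ first approaches $1$.

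In both cases $f\gamma$ contains a member of $\mathcal P$. Lemma \ref{chaos}, applied to $E_n$ and $E_{n+1}$, gives $h(f)>0$.
\end{proof}

\end{document}
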